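\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Th}{\mathcal T_h}
\newcommand{\CP}{\mathcal P}
\newcommand{\CW}{\mathcal W}
\newcommand{\CG}{\mathcal G}
\newcommand{\CQ}{\mathcal Q}
\newcommand{\CV}{\mathcal V}
\newcommand{\CE}{\mathcal E}
\newcommand{\CS}{\mathcal S}
\newcommand{\bp}{\bm p}
\newcommand{\bq}{\bm q}
\newcommand{\bs}{\bm\sigma}
\newcommand{\rot}{\nabla^\perp}
\newcommand{\mean}[1]{\langle #1\rangle}

\title{Optimal superconvergent recovery of Raviart--Thomas elements\\
of arbitrary order on triangular grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

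\begin{document}
\maketitle

\begin{abstract}
For Raviart--Thomas elements of every degree $r\ge1$, we construct a local least squares
recovery of the vector variable with $L^2$ error $O(h^{r+1+\min(1,\alpha,\beta/2)})$ on
piecewise mildly structured $(\alpha,\beta)$-grids. In particular, a full order is gained, up to
the boundary, on the regular refinements of any initial grid. The earlier theorem of Bank and Li
covers $r\le1$ and gains at most half an order. We then prove that no stable local recovery
improves our dependence on $\alpha$ and $\beta$, and that none is superconvergent on all
quasi-uniform grids. Finally, we show that the operator of Bank and Li cannot gain more than
half an order when $r=1$.
\end{abstract}

\noindent\textbf{Mathematics Subject Classification} 65N30, 65N15, 65N50

\section{Introduction and preliminaries}

Recovery methods postprocess a finite element solution on small patches to obtain a more accurate
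gradient or flux, see, e.g., \cite{ZZ,BX,ZN}. They also provide asymptotically exact error
estimators. Their analysis usually starts from a supercloseness estimate between the discrete
solution and an interpolant. Such estimates hold for low order elements on $(\alpha,\beta)$-grids,
where adjacent triangles form parallelograms up to $O(h^{1+\alpha})$ outside a set of area
$O(h^\beta)$ \cite{BX,HX}.

Let $\bp_h$ be the Raviart--Thomas ($RT_r$) approximation of a flux $\bp$, so that the error is
$O(h^{r+1})$. Brandts \cite{Br1,Br2} gained half an order on uniform grids for $r=0,1$. For $r=0$,
Li \cite{Li} and Hu, Ma and Ma \cite{HMM} raised the gain to a full order, up to a logarithm, and
treated piecewise $(\alpha,\beta)$-grids. For $r\ge1$, the best global result we know is due to
Bank and Li \cite{BL}. They fit a polynomial of degree $r+1$ to the $RT_r$ degrees of freedom on
each vertex patch. For the resulting operator $R_h^{\rm BL}$ they prove
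\begin{equation}\label{BLbound}
\|\bp-R_h^{\rm BL}\bp_h\|_{0,\Omega}=O\big(h^{r+1+\min(\frac12,\alpha,\frac\beta2)}\big),\qquad r=0,1.
\end{equation}
On regularly refined grids they observe rates of at least $r+2$ for $r=1,2,3$, although
supercloseness fails in their tests for $r\ge2$. They suggest that \eqref{BLbound} may be
suboptimal. Results for general degree are interior estimates on translation invariant or locally
symmetric grids \cite{DM,SSW}, or use patches much larger than $h$ \cite{Wang}. The recent
smoothing method of \cite{LSZ} applies to unstructured grids, but for a fixed number of steps its
bound improves the constant and not the order.

In this paper we keep the vertex based least squares construction of \cite{BL} and change the data
to be fitted. We use the moments of $\bp_h$ against the piecewise linear hat functions. For the
new operator $R_h$ and every $r\ge1$, Theorem \ref{main} gives
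\begin{equation}\label{newbound}
\|\bp-R_h\bp_h\|_{0,\Omega}=O(h^{r+1+\rho}),\qquad \rho:=\min\Big(1,\alpha,\frac\beta2\Big),
\end{equation}
on piecewise $(\alpha,\beta)$-grids. Regular refinement of an arbitrary initial grid has $\rho=1$.
The operator uses no information about the structure of the grid. Theorem \ref{lower} shows that
$\rho$ is optimal among all stable local operators, and that some mesh condition is necessary.
Theorem \ref{BLsharp} shows that \eqref{BLbound} is sharp for $r=1$, so the operator has to be
changed.

The reason for using hat functions is the following. Near a straight boundary or interface, the
error contains a layer that is periodic in the tangential direction. Summing a hat function over
its tangential translates gives a function of the normal variable alone. For $r\ge1$ its
antiderivative lies in the discrete space of stream functions. Galerkin orthogonality then makes
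the hat moments of the layer vanish.

Several tools come from earlier work. Stream functions are used as in \cite{Li,BL}. Periodic cell
problems for the finite element error appear in \cite{BSUG}. Our edge functions $\gamma$ are a form
of equilibrated fluxes \cite{AO}, and they replace the explicit triangle identities of
\cite{BX,HX,BL}. The $L^2$ projection onto continuous piecewise linears was used for recovery in
\cite{BX}. We also use the decay of inverses of banded matrices \cite{DMS} and the interior
difference quotient technique of \cite{NS}.

Let $\Omega\subset\mathbb R^2$ be a bounded, simply connected Lipschitz polygon. As in \cite{BL},
we consider
\begin{equation}\label{pde}
a\bp-\bm bu-\nabla u=0,\quad -\divg\bp+cu=f\quad\text{in }\Omega,\qquad u=g\quad\text{on }\partial\Omega.
\end{equation}
The coefficients $a,\bm b,c$ are Lipschitz, and $a$ is scalar and bounded below by a positive
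constant. Throughout, $r\ge1$ is fixed. The triangulations $\Th$ are conforming and quasi-uniform:
every triangle has diameter at most $h$ and contains a disc of radius $h/C_0$. We write $\lambda_z$
for the hat function of a vertex $z$, $\omega_z$ for its support, and $\omega_e$ for the union of
the triangles containing an edge $e$. The mean of $v$ over a set $D$ is $\mean v_D$. We put
$\rot v=(-\partial_2v,\partial_1v)$, and $\partial_t$ is the counterclockwise tangential derivative
on $\partial T$. We use the spaces
\begin{align*}
\CQ_h&=\{\bq\in H(\divg,\Omega):\ \bq|_T\in\CP_r(T)^2+x\CP_r(T)\},&
\CV_h&=\{v:\ v|_T\in\CP_r(T)\},\\
\CW_h^s&=\{w\in C(\overline\Omega):\ w|_T\in\CP_s(T)\},&
\CG_h&=\{\gamma:\ \gamma|_e\in\CP_r(e),\ \gamma|_{\partial\Omega}=0\}.
\end{align*}
Functions in $\CG_h$ live on the edges and need not be continuous at vertices. Set
\[
\mathcal B(\bp,u;\bq,v)=(a\bp,\bq)-(\bq,\bm bu)+(\divg\bq,u)-(\divg\bp,v)+(cu,v).
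\]
The mixed solution $(\bp_h,u_h)\in\CQ_h\times\CV_h$ satisfies
$\mathcal B(\bp-\bp_h,u-u_h;\bq_h,v_h)=0$ for all $(\bq_h,v_h)\in\CQ_h\times\CV_h$.
With $\|\cdot\|_{\divg}$ the $H(\divg)$ norm, we assume the usual stability estimate
\begin{equation}\label{infsup}
\|\bm\xi_h\|_{\divg}+\|e_h\|_{0,\Omega}\lesssim
\sup_{\bq_h,v_h}\frac{\mathcal B(\bm\xi_h,e_h;\bq_h,v_h)}{\|\bq_h\|_{\divg}+\|v_h\|_{0,\Omega}},
\qquad(\bm\xi_h,e_h)\in\CQ_h\times\CV_h.
\end{equation}
It holds for small $h$ whenever \eqref{pde} is uniquely solvable, see \cite{CNP} and also
\cite{DR}. Convexity of $\Omega$ is not needed. Constants hidden in $\lesssim$ are independent of
$h$ and of the solution. Our regularity assumption is that
\[
\mathcal N:=|\bp|_{r+1,\infty,\Omega}+\|\bp\|_{r+2,\Omega}+|u|_{r+1,\Omega}<\infty.
\]

Let $\Pi_h$ be the canonical $RT_r$ interpolant. Let $P_h$ and $Q_h$ be the $L^2$ projections onto
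$\CV_h$ and $(\CW_h^1)^2$. We have $\divg\Pi_h=P_h\divg$ and
\begin{equation}\label{interp}
\|\bq-\Pi_h\bq\|_{0,T}\lesssim h^s|\bq|_{s,T},\qquad1\le s\le r+1.
\end{equation}
The divergence free functions in $\CQ_h$ are exactly those in $\rot\CW_h^{r+1}$. Finally, let $e$ be
an edge of $T$, let $w\in\CP_{r+1}(T)$, and let $\gamma$ be edgewise of degree $r$. Scaling and
equivalence of norms give
\begin{equation}\label{local}
\|w\|_{0,\infty,T}\lesssim|\mean w_e|+\|\nabla w\|_{0,T},\qquad
\|\gamma\|_{0,\infty,\partial T}\lesssim|\mean\gamma_e|
+\sup_{\phi\in\CP_{r+1}(T)}\frac{\int_{\partial T}\gamma\,\partial_t\phi}{\|\nabla\phi\|_{0,T}}.
\end{equation}
Indeed, $\partial_t\phi$ ranges over all edgewise polynomials of degree $r$ with zero integral over
$\partial T$. So the supremum vanishes only for constant $\gamma$.

\section{Local error expansions}

We first describe the error for a polynomial flux on two kinds of model grids.

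A \emph{uniform grid} is the triangulation of $\mathbb R^2$ obtained from one triangle by repeated
point reflection in edge midpoints. Here \emph{periodic} refers to its lattice of translations,
and all edges are called \emph{distinguished}.

A \emph{layered grid} triangulates a strip $\mathbb R\times(y_0,y_n)$, in suitably rotated
coordinates. It is invariant under one translation $(s,0)$, to which \emph{periodic} now refers.
Each layer $\mathbb R\times(y_{j-1},y_j)$ consists of the translates of two triangles, each with a
horizontal edge of length $s$. Only the horizontal edges are distinguished.

In both cases a period cell $Y$ consists of $2n$ triangles, with $n=1$ for a uniform grid. The
triangles are shape regular and of size comparable to $h$. In the next lemma all spaces refer to
the model grid.

\begin{lemma}\label{model}
Let $\bq\in\CP_{r+1}^2$. On a model grid there are periodic $w\in\CW_h^{r+1}$ and $\gamma\in\CG_h$
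such that $\bs=\bq-\Pi_h\bq+\rot w$ satisfies
\begin{subequations}
\begin{align}
&\int_T\bs\cdot\rot\phi=\int_{\partial T}\gamma\,\partial_t\phi
&&\text{for all }T\text{ and }\phi\in\CP_{r+1}(T),\label{ma}\\
&\mean w_e=\mean\gamma_e=0&&\text{for all distinguished edges }e,\label{mb}\\
&(\bs,\lambda_z)=0&&\text{for all vertices }z,\label{mc}\\
&\|w\|_{0,\infty}+\|\gamma\|_{0,\infty}+h\|\bs\|_{0,\infty}\lesssim n^{\frac12}h^{r+2}|\bq|_{r+1,\infty}.\label{md}
\end{align}
\end{subequations}
\end{lemma}

\begin{proof}
Translating $\bq$ changes it by an element of $\CP_r^2$, so $\bq-\Pi_h\bq$ is periodic. It is also
divergence free, since $\divg\bq\in\CP_r$. Hence $\bq-\Pi_h\bq=\rot\eta$ on each triangle, and
$\partial_t\eta$ is orthogonal to $\CP_r(e)$ on each edge. Testing with constants shows that we may
take $\eta=0$ at all vertices. Then $\eta$ is continuous and periodic. Testing with linear
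functions gives $\mean\eta_e=0$. Choose a periodic $w\in\CW_h^{r+1}$ such that $\chi=\eta+w$
satisfies
\begin{equation}\label{cell}
\int_Y\nabla\chi\cdot\nabla\phi=0\quad\text{for all periodic }\phi\in\CW_h^{r+1}.
\end{equation}
Then $\bs=\rot\chi$, and $w$ is determined up to a constant.

On a layered grid, let $d(x_2)$ be any function that is a polynomial of degree $r$ on each layer.
Its antiderivative is admissible in \eqref{cell}, and $\int_Yd\,\partial_1\chi=0$ by periodicity.
Therefore
\begin{equation}\label{layer}
\int_Yd(x_2)\nabla\chi=0.
\end{equation}
Taking $d$ to be the indicator of a layer shows that $\chi$ has the same mean on all horizontal
edges. We normalize this mean to zero. The sum of the translates of $\lambda_z$ is a piecewise
linear function of $x_2$. Since $r\ge1$, it is an admissible $d$, and \eqref{mc} follows.

On a uniform grid, normalize $\mean\chi_Y=0$. Take coordinates in which a given edge $e$ is
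horizontal. The function equal to $(x_2-y_{j-1})(x_2-y_j)$ between consecutive horizontal grid
lines is periodic and belongs to $\CW_h^2$. Inserting it in \eqref{cell} and integrating by parts
in $x_2$ gives $\mean\chi_e=\mean\chi_Y=0$. This holds for all edges, so $\int_T\nabla\chi=0$ for
every $T$. The translates of $\lambda_z$ sum to one, and \eqref{mc} follows again. In both cases
$\mean w_e=\mean\chi_e=0$ on distinguished edges.

Next consider $\ell(\phi)=\sum_{T\subset Y}\int_T\nabla\chi\cdot\nabla\phi$ for periodic, possibly
discontinuous, piecewise polynomials $\phi$ of degree $r+1$. We want to write it as
$\sum_{T\subset Y}\int_{\partial T}\gamma\,\partial_t\phi$, with $\gamma\in\CG_h$ periodic and of
mean zero on distinguished edges. By linear algebra, it suffices to show that $\ell(\phi)=0$
whenever $\phi$ is annihilated by all such $\gamma$. For such a $\phi$, the jump of the tangential
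derivative is constant on distinguished interior edges and zero on the other interior edges. Let
$\phi^1$ be its elementwise linear interpolant. Then $\phi-\phi^1$ is continuous, so
$\ell(\phi)=\ell(\phi^1)$ by \eqref{cell}. On a uniform grid this vanishes because
$\int_T\nabla\chi=0$. On a layered grid, the gradients of $\phi^1$ on the two triangles of a layer
have equal components along both oblique edge directions. So $\nabla\phi^1$ is constant on each
layer, and $\ell(\phi^1)=0$ by \eqref{layer}. This proves \eqref{ma} and \eqref{mb}.

Finally, $\|\nabla\chi\|_{0,Y}\le\|\nabla\eta\|_{0,Y}\lesssim n^{1/2}h^{r+2}|\bq|_{r+1,\infty}$.
Every triangle has a distinguished edge, so \eqref{local} gives \eqref{md}.
\end{proof}

We now specify the grids on $\Omega$. Fix a finite set $\CS$ of closed segments, any two of which
meet at most in a common endpoint. Each lies in $\partial\Omega$ or, apart from its endpoints, in
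$\Omega$. Their union $\Gamma$ is required to contain $\partial\Omega$.

\begin{definition}\label{grids}
Let $\alpha>0$ and $\beta\ge0$. The grids $\Th$ satisfy the \emph{piecewise
$(\alpha,\beta)$-condition} if each $S\in\CS$ is a union of edges and the edges not contained in
$\Gamma$ split into two sets $\CE_1,\CE_2$ as follows. For $e\in\CE_1$, the lengths of opposite sides
of the quadrilateral $\omega_e$ differ by $O(h^{1+\alpha})$. Moreover,
$\sum_{e\in\CE_2}|\omega_e|=O(h^\beta)$.
\end{definition}

For $\Gamma=\partial\Omega$ this is the $(\alpha,\beta)$-condition of \cite{BL}. For $\beta=0$ it is
no restriction. For regular refinement, take $\CS$ to be the edges of the initial grid. Then the
condition holds for all $\alpha$ and $\beta$.

Let $Z$ consist of the endpoints of the segments in $\CS$ and the midpoints of the edges in
$\CE_2$. Then $\#Z\lesssim1+h^{\beta-2}$. For each $T$, let $x_T$ be its barycenter. Let $e_T$ be an
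edge of $T$ that makes the smallest angle with a segment of $\CS$ nearest to $x_T$. These objects
enter only the analysis.

Given $(w,\gamma)\in\CW_h^{r+1}\times\CG_h$, put
\begin{equation}\label{sigma}
\bs=\bp-\Pi_h\bp+\rot w,\qquad
\ell_T(\phi)=\int_Ta\bs\cdot\rot\phi-\int_{\partial T}\gamma\,\partial_t\phi.
\end{equation}
We measure the failure of \eqref{ma}--\eqref{mc} by a \emph{residual vector}
$\mathbf r=\mathbf r(w,\gamma)$. Its entries $\mathbf r_i$ have positions $x_i$ and are of three kinds:
\begin{enumerate}
\item the values of $\ell_T$ on a basis of $\CP_{r+1}(T)/\mathbb R$ that is orthonormal for
$(\nabla\cdot,\nabla\cdot)_T$, placed at $x_T$;
\item the means $\mean w_{e_T}$ and $\mean\gamma_{e_T}$, placed at $x_T$;
\item the two components of $h^{-1}(\bs,\lambda_z)$, placed at $z$.
\end{enumerate}
The next lemma says that $\mathbf r$ can be made small near any point away from $Z$. Its proof is
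given in Section \ref{proofsec}.

\begin{lemma}\label{transplant}
Assume the piecewise $(\alpha,\beta)$-condition with $\alpha\le1$, and fix $C_1>0$. There is a
constant $K$ such that the following holds for small $h$. Let $x_0\in\overline\Omega$ and
$d(x)=|x-x_0|/h$. Suppose that $3\le m\le C_1|\log h|$ and $\dist(x_0,Z)\ge Kmh$. Then there is a
pair $(w,\gamma)$ with
\begin{equation}\label{crude}
|\mathbf r_i|\lesssim m^{\frac12}h^{r+2}|\bp|_{r+1,\infty,\Omega}\quad\text{for all }i,
\end{equation}
and, whenever $d(x_i)<m-1$,
\begin{equation}\label{fine}
|\mathbf r_i|\lesssim\kappa\,(1+d(x_i))\,h^{r+2+\alpha}|\bp|_{r+1,\infty,\Omega}
+h^{r+2}\sum_{T:\ d(x_T)\le d(x_i)+2}|\bp|_{r+2,T}.
\end{equation}
Here $\kappa=1$ if $\dist(x_0,\Gamma)\ge mh$, and $\kappa=m^{3/2}$ otherwise.
\end{lemma}

\section{Supercloseness estimates}

The pairs in Lemma \ref{transplant} depend on $x_0$. We do not glue them together. Instead we
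minimize the Euclidean norm $|\mathbf r|$ globally and use them as local competitors.

\begin{lemma}\label{global}
Under the piecewise $(\alpha,\beta)$-condition there is a pair
$(w,\gamma)\in\CW_h^{r+1}\times\CG_h$ with $|\mathbf r(w,\gamma)|\lesssim h^{r+1+\rho}\mathcal N$.
\end{lemma}

\begin{proof}
We may assume that $\alpha\le1$. We may also assume that $h$ is small, since otherwise the zero
pair suffices. Let $\mathbf x$ list the values of $w$ at the Lagrange nodes and of $\gamma$ at the
$r+1$ Gauss points of each interior edge. Then $\mathbf r=A\mathbf x+\mathbf d$, where $A$ does not
depend on $\bp$. The entries of $A$ are $O(1)$, and row $i$ involves only nodes within distance $h$
of $x_i$. In particular $\|A\|\lesssim1$.

The edge terms in \eqref{sigma} cancel for continuous test functions. Thus
\begin{equation}\label{sumell}
(a\bs,\rot\phi)=\sum_T\ell_T(\phi)\le|\mathbf r|\,\|\nabla\phi\|_{0,\Omega},\qquad\phi\in\CW_h^{r+1}.
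\end{equation}
Taking $\bp=0$ and $\phi=w$ gives $\|\nabla w\|_{0,\Omega}\lesssim|A\mathbf x|$. Applying
\eqref{local} with $e=e_T$ and summing over $T$, we obtain $|\mathbf x|\lesssim|A\mathbf x|$.

Hence $G=A^\intercal A$ has its spectrum in a fixed interval $[c_1,c_2]$ with $c_1>0$, and
$G^{-1}=c_2^{-1}\sum_{j\ge0}(\id-G/c_2)^j$. The $j$th term has norm at most $(1-c_1/c_2)^j$. It
couples only nodes within distance $2jh$. As in \cite{DMS}, it follows that
$P=\id-AG^{-1}A^\intercal$ satisfies
\[
|P_{ij}|\lesssim\theta^{|x_i-x_j|/h}\quad\text{for a fixed }\theta<1.
\]
The residual of least norm is $\mathbf r^*=P\mathbf d$. Since $PA=0$, we have
$\mathbf r^*=P\mathbf r(w,\gamma)$ for \emph{every} pair $(w,\gamma)$.

Fix $\vartheta\in(\theta,1)$. Let $\bar m=\lceil\log h/\log\vartheta\rceil$ and
$m_i=\min\{\bar m,\lfloor\dist(x_i,Z)/(Kh)\rfloor\}$. To estimate $\mathbf r_i^*$, use the pair of
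Lemma \ref{transplant} with $x_0=x_i$ and $m=m_i$, or the zero pair if $m_i<3$. Apply \eqref{fine}
within distance $(m_i-1)h$ of $x_i$, and \eqref{crude} elsewhere. Polynomial factors are absorbed
in passing from $\theta$ to $\vartheta$, so
\[
|\mathbf r_i^*|\lesssim h^{r+2}\Big((\kappa_ih^\alpha+\vartheta^{m_i})|\bp|_{r+1,\infty,\Omega}
+\sum_T\vartheta^{|x_i-x_T|/h}|\bp|_{r+2,T}\Big).
\]
Here $\kappa_i\le\bar m^{3/2}$, and $\kappa_i=1$ except for the $O(\bar m/h)$ indices within distance
$\bar mh$ of $\Gamma$. Consequently
\[
\sum_i\kappa_i^2\lesssim h^{-2}+\bar m^4h^{-1}\lesssim h^{-2},\qquad
\sum_i\vartheta^{2m_i}\lesssim h^{-2}\vartheta^{2\bar m}+\#Z\lesssim1+h^{\beta-2}.
\]
The kernel $\vartheta^{|x_i-x_T|/h}$ has bounded row and column sums, so it is bounded on $\ell^2$.
We conclude that $|\mathbf r^*|\lesssim h^{r+1}(h^\alpha+h+h^{\beta/2})\mathcal N$.
\end{proof}

The discrete solution is superclose to a corrected interpolant, and the correction is almost
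invisible to $Q_h$.

\begin{theorem}\label{close}
Under the piecewise $(\alpha,\beta)$-condition, with $w$ from Lemma \ref{global},
\[
\|\Pi_h\bp-\rot w-\bp_h\|_{\divg}+\|P_hu-u_h\|_{0,\Omega}+\|Q_h(\bp-\bp_h)\|_{0,\Omega}
\lesssim h^{r+1+\rho}\mathcal N.
\]
\end{theorem}

\begin{proof}
Write $\varepsilon=h^{r+1+\rho}\mathcal N$, and let $\bs$ be as in \eqref{sigma}. The mass matrix of
the hat functions is spectrally equivalent to $h^2\id$. Hence
$\|Q_h\bs\|_{0,\Omega}\lesssim|\mathbf r|\lesssim\varepsilon$. Taking $\phi=w$ in \eqref{sumell} and
using \eqref{interp} gives $\|\bs\|_{0,\Omega}\lesssim h^{r+1}\mathcal N$.

Let $\bm\xi_h=\Pi_h\bp-\rot w-\bp_h$ and $e_h=P_hu-u_h$, so that $\bp-\bp_h=\bs+\bm\xi_h$. Since
$\divg\bs$ and $u-P_hu$ are orthogonal to $\CV_h$, the error equation becomes
\begin{equation}\label{erreq}
\mathcal B(\bm\xi_h,e_h;\bq_h,v_h)=-(a\bs,\bq_h)+(\bm b\cdot\bq_h-cv_h,u-P_hu).
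\end{equation}
Let $\|\bq_h\|_{\divg}+\|v_h\|_{0,\Omega}=1$. Choose $\bm\psi\in H^1(\Omega)^2$ with
$\divg\bm\psi=\divg\bq_h$ and $\|\bm\psi\|_{1,\Omega}\lesssim1$. Then
$\bq_h=\Pi_h\bm\psi+\rot\phi$ with $\phi\in\CW_h^{r+1}$ and $\|\nabla\phi\|_{0,\Omega}\lesssim1$. We have
\[
(a\bs,\bq_h)=(a\bs,\rot\phi)+(a\bs,\Pi_h\bm\psi-\bm\psi)
+(\bs,a\bm\psi-Q_h(a\bm\psi))+(Q_h\bs,a\bm\psi).
\]
The first term is $O(\varepsilon)$ by \eqref{sumell}, and so is the last. The other two are
$O(h\|\bs\|_{0,\Omega})$.

Replacing $\bm b$, $c$ and $\Pi_h\bm\psi$ by their element means changes $\bm b\cdot\bq_h-cv_h$ by
$O(h)$ in $L^2$ and turns it into an element of $\CV_h$. So the last term of \eqref{erreq} is
$O(h^{r+2}|u|_{r+1,\Omega})$. Now \eqref{infsup} bounds $\bm\xi_h$ and $e_h$ by $C\varepsilon$.
Finally, $Q_h(\bp-\bp_h)=Q_h\bs+Q_h\bm\xi_h$.
\end{proof}

\section{Superconvergent recovery}

We define $R_h:L^2(\Omega)^2\to(\CW_h^{r+1})^2$. For a vertex $y$, let
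$\mu_y(\bq)=(\bq,\lambda_y)/(1,\lambda_y)$. Fix a number $L$, independent of $h$, and assume
$Lh\le\operatorname{diam}\Omega$.

\emph{Step 1.} For each vertex $z$, let $\bq_z\in\CP_{r+1}^2$ minimize
\[
\sum_{y:\ |y-z|\le Lh}|\mu_y(\bq_z)-\mu_y(\bq)|^2,
\]
where $y$ runs over the vertices. The two components are fitted separately, with the same matrix.

\emph{Step 2.} Let $R_h\bq$ be the Lagrange interpolant of degree $r+1$ of $\sum_z\lambda_z\bq_z$.

Step 2 is the blending rule of \cite{BL}. Since $\mu_y(Q_h\bq)=\mu_y(\bq)$, we have $R_h=R_hQ_h$.
Let $B_z$ be the disc with center $z$ and radius $(L+1)h$.

\begin{theorem}\label{bounded}
There is $L_0$, depending only on $r$ and $\Omega$, such that for $L\ge L_0$ every local problem has
a unique solution. Moreover, without any condition on the structure of the grid,
\[
\|R_h\bq\|_{0,T}\lesssim\sum_{z\in T}\|\bq\|_{0,B_z\cap\Omega},\qquad
\|\bq-R_h\bq\|_{0,\Omega}\lesssim h^{r+2}\|\bq\|_{r+2,\Omega}.
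\]
\end{theorem}

\begin{proof}
We use a standard norming set argument. Since $\Omega$ is Lipschitz, the set
$\Omega\cap\{|x-z|<Lh\}$ contains a disc of radius $2c_\Omega Lh$, with $c_\Omega>0$. Let $D$ be the
concentric disc of half that radius. If $c_\Omega L\ge1$, every point of $D$ is within distance $h$
of a vertex $y$ used in Step 1. Also, $\mu_y$ is an average over points within distance $h$ of $y$.
For $v\in\CP_{r+1}$, equivalence of norms on discs of comparable size and the inverse inequality give
\[
\|v\|_{0,\infty,B_z}\le C\|v\|_{0,\infty,D}
\le C\max_y|\mu_y(v)|+2Ch\|\nabla v\|_{0,\infty,B_z}
\le C\max_y|\mu_y(v)|+\frac{C'}L\|v\|_{0,\infty,B_z}.
\]
Here $C$ and $C'$ depend only on $r$ and $c_\Omega$. For $L\ge2C'$ the last term can be absorbed,
which proves uniqueness. A least squares fit does not increase the Euclidean norm of the data.
Therefore $\|\bq_z\|_{0,\infty,B_z}\lesssim h^{-1}\|\bq\|_{0,B_z\cap\Omega}$, and the first estimate
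follows.

By uniqueness, $R_h$ reproduces $\CP_{r+1}^2$. Extend $\bq$ to $H^{r+2}(\mathbb R^2)^2$ and apply the
Bramble--Hilbert lemma on a disc of radius $(L+2)h$ about each $x_T$. Summation gives the second
estimate.
\end{proof}

We arrive at the main result.

\begin{theorem}\label{main}
Let $r\ge1$ and $L\ge L_0$, and let $\Th$ satisfy the piecewise $(\alpha,\beta)$-condition. Then
\[
\|\bp-R_h\bp_h\|_{0,\Omega}\lesssim h^{r+1+\min(1,\alpha,\frac\beta2)}
\big(|\bp|_{r+1,\infty,\Omega}+\|\bp\|_{r+2,\Omega}+|u|_{r+1,\Omega}\big).
\]
In particular, the error is $O(h^{r+2})$ on the regular refinements of any initial triangulation.
\end{theorem}

\begin{proof}
Write $\bp-R_h\bp_h=(\bp-R_h\bp)+R_hQ_h(\bp-\bp_h)$ and apply Theorems \ref{bounded} and \ref{close}.
\end{proof}

If $\|\bp-\bp_h\|_{0,\Omega}\gtrsim h^{r+1}$, it follows that the estimator
$\|R_h\bp_h-\bp_h\|_{0,\Omega}$ has effectivity index $1+O(h^\rho)$.

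\section{Proof of Lemma \ref{transplant}}\label{proofsec}

Let $B$ be the open disc with center $x_0$ and radius $mh$, and let $\mathcal T_B$ be the set of
triangles that meet $B$. Let $T_0$ be a triangle containing $x_0$. For large $K$, no edge of $\CE_2$
meets $B$.

\emph{Step 1: the model grid.} In case (a), $B\cap\Gamma=\emptyset$. We then use the uniform grid
generated by $T_0$, and put $j_T=1+d(x_T)$.

In case (b), $B$ meets some $S\in\CS$. For distinct $S,S'\in\CS$ and $x\in\overline\Omega$, the
distance from $x$ to the set of endpoints is at most $C(\dist(x,S)+\dist(x,S'))$. So, for large $K$,
the disc of radius $5mh$ about $x_0$ meets no other segment and contains no endpoint of $S$. In
particular, $S$ is the segment nearest to $x_T$ for all $T\in\mathcal T_B$. Choose an edge in $S$
that meets $B$. On each side of $S$ that belongs to $\Omega$, take the uniform grid generated by the
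triangle adjacent to this edge. Keep $O(m)$ layers parallel to $S$, enough to cover the points on
that side within distance $(m+3)h$ of $x_0$. The result is a layered grid with $n\lesssim m$. We put
$j_T=m$.

\emph{Step 2: the map to the model.} Let $T\in\mathcal T_B$. The components of
$(B\cap\Omega)\setminus\Gamma$ are convex. So a segment that avoids all vertices joins $T$ to the
generating triangle on its side and crosses $O(j_T)$ edges, all in $\CE_1$. By shape regularity,
each crossing replaces the three edge vectors by their negatives, up to $O(h^{1+\alpha})$.
Performing the corresponding exact reflections gives a triangle $\hat T$ of the generated uniform
grid. Its edge vectors differ from those of $T$ by $O(j_Th^{1+\alpha})$, and its vertices differ by
$O(m^2h^{1+\alpha})=o(h)$. In case (b), $\hat T$ therefore lies on the same side of $S$ as $T$, and
it belongs to the model grid.

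Send each vertex to the nearest model vertex. This defines a continuous, piecewise affine map $F$
on $\mathcal T_B$ with $F(T)=\hat T$ and
\begin{equation}\label{distort}
|\nabla F-\id|\lesssim j_Th^\alpha\quad\text{on }T.
\end{equation}
Since $F$ moves points by $o(h)$, it is injective on vertices. In case (b) it maps edges in $S$ into
the line through $S$. Hence, for $z\in B$, it maps the triangles around $z$ bijectively onto those
around $F(z)$, and $\lambda_z=\lambda_{F(z)}\circ F$. By \eqref{distort} and the minimum angle
condition, $F(e_T)$ is parallel to $S$ in case (b). In both cases $F(e_T)$ is thus a distinguished
edge.

\emph{Step 3: the pair $(w,\gamma)$.} Choose $\bq\in\CP_{r+1}^2$ with
$D^{r+1}\bq=\mean{D^{r+1}\bp}_{T_0}$. Let $\hat w,\hat\gamma,\hat{\bs}$ be given by Lemma
\ref{model}. Put
\[
w=\hat w\circ F,\qquad\gamma=a(x_0)\,\hat\gamma\circ F
\]
at the Lagrange nodes and Gauss points in $B$, and set all other values to zero. This respects
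$\gamma=0$ on $\partial\Omega$, because boundary edges meeting $B$ are mapped to boundary edges. Let
$\Lambda=n^{1/2}h^{r+2}|\bp|_{r+1,\infty,\Omega}$. Then \eqref{md} and \eqref{interp} give
$|\mathbf r_i|\lesssim\Lambda$, which is \eqref{crude}.

Now let $d(x_i)<m-1$. The entry $\mathbf r_i$ involves only triangles $T\subset B$. Entries of the
second kind vanish by \eqref{mb}. On $T$, the Piola pullback
$F^*\bm v=\det(\nabla F)(\nabla F)^{-1}\bm v\circ F$ commutes with $RT_r$ interpolation, and
$F^*\rot\hat w=\rot w$. Hence
\[
\bs-F^*\hat{\bs}=(\id-\Pi_h)(\bp-F^*\bq).
\]
By \eqref{distort}, $|\bq-F^*\bq|_{r+1,\infty,T}\lesssim j_Th^\alpha|\bq|_{r+1,\infty}$. Together
with \eqref{interp} and \eqref{md}, this gives
\begin{equation}\label{compare}
\|\bs-\hat{\bs}\circ F\|_{0,T}\lesssim j_Th^\alpha\Lambda+h^{r+1}|\bp-\bq|_{r+1,T}.
\end{equation}
The boundary integral in $\ell_T$ is invariant under $F$, and $|a-a(x_0)|\lesssim j_Th$ on $T$. We
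change variables in the volume integrals and subtract \eqref{ma}, multiplied by $a(x_0)$, or
\eqref{mc}. This shows that entries of the first and third kind are bounded by the right side of
\eqref{compare}, summed over the triangles involved.

Finally, $B\cap\Omega$ is convex. Join $T_0$ to $T$ by a segment that avoids all vertices, and apply
the Poincar\'e inequality on successive pairs of triangles along it. We obtain
\[
|\bp-\bq|_{r+1,T}\lesssim h\sum_{T':\ d(x_{T'})\le d(x_i)+2}|\bp|_{r+2,T'}.
\]
Since $j_Tn^{1/2}\lesssim\kappa(1+d(x_i))$ in both cases, \eqref{fine} follows.\qed

\section{Sharpness of the estimates}

In this section $a=1$, $\bm b=0$, $c=f=0$ and $C_0\ge8$. We put $k=r+1$ and $X=x_1+ix_2$. We take
$\bp=\rot\psi$ for a harmonic polynomial $\psi$, so that $\bp=\nabla u$ for a harmonic polynomial
$u$. The mixed solution is then $\bp_h=\rot\psi_h$, where $\psi_h\in\CW_h^k$ satisfies
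\begin{equation}\label{ritz}
(\nabla(\psi-\psi_h),\nabla v)=0\quad\text{for all }v\in\CW_h^k.
\end{equation}

\subsection{General local operators}

\begin{definition}
A \emph{local recovery} assigns to each grid $\mathcal T$, with parameter $h$, a map $R_{\mathcal T}$
from its $RT_r$ space to $L^2(\Omega)^2$, subject to the following condition with fixed $L$ and
$C_R$. Suppose that $\mathcal T$ and $\mathcal T'$ have the same parameter $h$ and the same
triangles within distance $Lh$ of $T$. Let $D_T$ be the union of these triangles. Then
\begin{equation}\label{locrec}
\|R_{\mathcal T}\bq-R_{\mathcal T'}\bq'-\bm c\|_{0,T}\le C_R\|\bq-\bq'-\bm c\|_{0,D_T}
\quad\text{for all }\bq,\bq'\text{ and all }\bm c\in\mathbb R^2.
\end{equation}
\end{definition}

This includes every linear operator that is determined by a bounded patch, is stable there, and
reproduces constants. In particular it includes $R_h$.

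\begin{theorem}\label{lower}
Let $\Omega=(0,1)^2$, $r\ge1$, $\alpha>0$, $\beta\ge0$ and $\min(\alpha,\beta/2)\le1$. For every
local recovery there are a harmonic polynomial $u$ and a sequence of $(\alpha,\beta)$-grids, with
$h\to0$, such that
\[
\|\bp-R_{\Th}\bp_h\|_{0,\Omega}\gtrsim h^{r+1+\min(\alpha,\frac\beta2)}.
\]
In particular ($\beta=0$), no local recovery is superconvergent on all quasi-uniform grids.
\end{theorem}

Piecewise polynomials of degree $r+1$ cannot approximate a general smooth $\bp$ better than
$O(h^{r+2})$. So all three terms in $\rho$ are sharp. The idea of the proof is that a local
deformation of the grid changes $\bp_h$ at a distance, where a local operator cannot distinguish
the change from a constant field.

We work on the grid of unit squares cut by diagonals of slope one. Write $\square_s=[-s,s]^2$ and
$\CW$ for the continuous piecewise polynomials of degree $k$. Let $I$ be Lagrange interpolation onto
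$\CW$, and $I^c=\id-I$. A function of $\CW$ is \emph{discrete harmonic} in a region if its gradient
is orthogonal to $\nabla v$ for all $v\in\CW$ supported there. Complex values are allowed, and
$(\cdot,\cdot)$ is bilinear.

Let $\psi$ be homogeneous of degree $k+1$. The proof of Lemma \ref{model}, with $\bq=\rot\psi$,
gives periodic functions $\chi_\psi\in\psi+\CW$ and $\gamma_\psi$, linear in $\psi$, with
\begin{equation}\label{chipsi}
\int_T\nabla\chi_\psi\cdot\nabla v=\int_{\partial T}\gamma_\psi\,\partial_tv,\qquad v\in\CP_k(T).
\end{equation}
For a matrix $J$, let $\dot{\mathbb A}(J)=(\operatorname{tr}J)\id-J-J^\intercal$. For a continuous
piecewise linear vector field $U$, let
\[
\Phi_\psi=\nabla I^c(U\cdot\nabla\psi)+\dot{\mathbb A}(\nabla U)\nabla\chi_\psi .
\]
This will be the first order source created by moving the grid along $U$. The next lemma shows that
it has a nonzero far field.

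\begin{lemma}\label{moment}
For every large integer $M$ there are a real field $U$ as above, a polynomial
$\psi\in\{\operatorname{Re}X^{k+1},\operatorname{Im}X^{k+1}\}$, and a function $\phi_M\in\CW$ that is
discrete harmonic in $\square_{5M}$, such that $U=0$ outside $\square_M$ and
\[
|\nabla U|\lesssim1,\qquad\|\phi_M\|_{1,\infty,\square_{5M}}\lesssim M^{k+2},\qquad
|(\Phi_\psi,\nabla\phi_M)|\ge1.
\]
The hidden constants do not depend on $M$.
\end{lemma}

\begin{proof}
Let $\chi=\chi_{X^{k+1}}$ and $\phi=X^{k+2}/(k+2)$. Let $W=\int_Y|\nabla\chi|^2>0$, where
$Y=[0,1]^2$. We identify a lattice point $y$ with a complex number. Then
\begin{equation}\label{shift}
\phi(y+x)=yX^{k+1}+\phi(x)\quad\text{modulo }\CP_k.
\end{equation}
Hence $E^0=I^c\phi+I(X\,I\chi)$ satisfies $\nabla E^0=y\nabla\chi+O(1)$ on $y+Y$. The factor $y$
jumps by $O(1)$ across edges. So \eqref{chipsi} gives
$|(\nabla E^0,\nabla v)|\lesssim M\|\nabla v\|_0$ for all $v\in\CW$ supported in $\square_{5M}$. Let
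$E_\phi$ be $E^0$ minus its Ritz projection onto these $v$. Then
\begin{equation}\label{Ephi}
\|\nabla E_\phi-y\nabla\chi\|_{0,\square_{5M}}\lesssim M,
\end{equation}
where $y$ is regarded as constant on each square. Since $\phi$ is harmonic, $\phi_M=\phi-E_\phi\in\CW$
is discrete harmonic in $\square_{5M}$. It has the stated size.

Let $U$ be the piecewise linear interpolant of $MV(x/M)$, where $V$ is a smooth real field with
compact support in $(-1,1)^2$. Take first $\psi=\bar X^{k+1}$, so that $\chi_\psi=\bar\chi$. Since
$\Delta\phi=0$, we have $(\nabla I^c(U\cdot\nabla\psi),\nabla\phi)=0$. For the same reason, the
compactly supported field
\[
\dot{\mathbb A}(\nabla U)\nabla\phi+\nabla(U\cdot\nabla\phi)
=(\divg U)\nabla\phi-(\nabla\phi\cdot\nabla)U+(U\cdot\nabla)\nabla\phi
\]
is divergence free, and hence orthogonal to $\nabla\bar\chi$. Using also \eqref{chipsi}, we find
\begin{equation}\label{recip}
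-(\Phi_\psi,\nabla\phi_M)=(\Phi_\psi,\nabla E_\phi)+(\nabla\bar\chi,\nabla I^c(U\cdot\nabla\phi)).
\end{equation}

For a real matrix $J$, put $g_J=I^c(Jx\cdot\nabla X^{k+1})$ and
\[
\Sigma(J)=\int_Y\big(\nabla\bar g_J\cdot\nabla\chi+\dot{\mathbb A}(J)\nabla\bar\chi\cdot\nabla\chi
+\nabla\bar\chi\cdot\nabla g_J\big).
\]
This is real and linear in $J$, so $\Sigma(J)=\sum_{l,j}\Sigma_{lj}J_{lj}$ for a real matrix $\Sigma$.
By \eqref{cell}, $\int_Y\nabla\bar\chi\cdot\nabla I^cX^{k+1}=W$. Since $\dot{\mathbb A}(\id)=0$ and
$g_{\id}=(k+1)I^cX^{k+1}$, we get $\operatorname{tr}\Sigma=2(k+1)W$.

On $y+Y$ we have $\nabla U=J+O(1/M)$ with $J=\nabla V(y/M)$. In the local coordinate $x$, using
\eqref{shift}, we therefore have in $W^{1,\infty}$
\[
I^c(U\cdot\nabla\psi)=\bar g_J+O(1/M),\qquad
I^c(U\cdot\nabla\phi)=y\,g_J+(U_1+iU_2)(y)\,I^cX^{k+1}+O(1).
\]
Insert these and \eqref{Ephi} in \eqref{recip}. The error terms total $O(M^2)$, and the main terms
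form a Riemann sum. With $\nu=(1,i)^\intercal$, integration by parts gives
\[
-\lim_{M\to\infty}M^{-3}(\Phi_\psi,\nabla\phi_M)
=\int\big(X\,\Sigma(\nabla V)+W\,V\cdot\nu\big)=\Big(\int V\Big)\cdot(W\id-\Sigma)\nu .
\]
The real matrix $W\id-\Sigma$ has trace $-2kW\ne0$, so $(W\id-\Sigma)\nu\ne0$. Choose $V$ so that the
limit is nonzero. For large $M$, the real or the imaginary part of $\psi$ then has the required
property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Divide $\Omega$ into $n^2$ squares, cut them by diagonals of slope one, and put $h=2/n$. Dilate by
$n$, so that we have the unit grid $\mathcal T$ on $(0,n)^2$. Take $U,\psi,\phi_M$ from Lemma
\ref{moment}, with $M$ to be fixed later. Until then, hidden constants do not depend on $M$.

\emph{Step 1: the deformed grid.} Let $E=\psi-\psi_h$. Summing \eqref{chipsi} leaves only $O(n)$
boundary edges. Since $E-\chi_\psi\in\CW$, \eqref{ritz} gives
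$\|\nabla(E-\chi_\psi)\|_0^2\lesssim n$. The domain contains $N_0\approx n^2/M^2$ disjoint lattice
translates of $\square_{5M}$. Given $N\le N_0$, select the $N$ translates on which this error is
smallest. On their union $D$,
\begin{equation}\label{pigeon}
\|\nabla(E-\chi_\psi)\|_{0,D}\lesssim MN^{\frac12}n^{-\frac12}.
\end{equation}
Put a translate of $U$ in each selected square, and let $U$ and $\Phi_\psi$ now denote the sums of
the translates. For small $t>0$, let $F=\id+tU$ and $\mathcal T'=F(\mathcal T)$. Let $\psi_h'$ and
$\bp_h'$ be the discrete solutions on $\mathcal T'$. Then $E'=(\psi-\psi_h')\circ F$ satisfies
$(\mathbb A\nabla E',\nabla v)=0$ for all $v\in\CW$, where
\[
\mathbb A=\det(\nabla F)(\nabla F)^{-1}(\nabla F)^{-\intercal}=\id+t\dot{\mathbb A}(\nabla U)+O(t^2).
\]
Put $G=I^c(\psi\circ F-\psi)$ and $\zeta=E'-E-G\in\CW$. On each triangle, $G$ depends only on the
terms of degree $k+1$. Hence $G=tI^c(U\cdot\nabla\psi)+O(t^2)$ in $W^{1,\infty}$, uniformly in the
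position of the triangle. Both $G$ and $\mathbb A-\id$ vanish outside the translates of $\square_M$.
From
\[
(\mathbb A\nabla\zeta,\nabla v)=-(\mathbb A\nabla G+(\mathbb A-\id)\nabla E,\nabla v),\qquad v\in\CW,
\]
and \eqref{pigeon}, we obtain first $\|\nabla\zeta\|_0\lesssim tMN^{1/2}$, and then
\begin{equation}\label{zeta}
(\nabla\zeta,\nabla v)=-t(\Phi_\psi,\nabla v)+(\mathcal R,\nabla v),\qquad
\|\mathcal R\|_0\lesssim t(t+n^{-\frac12})MN^{\frac12}.
\end{equation}
The remainder $\mathcal R$ is supported in the translates of $\square_M$. Outside them, $\zeta$ is
discrete harmonic and $\rot\zeta=\bp_h-\bp_h'$.

\emph{Step 2: the far field is not small.} Center the coordinates at one selected square. For
integers $0\le s\le M$, let $H_s=\square_{3M+1+s}\setminus\square_{3M-s}$. Let $v$ and $\zeta^\circ$
be obtained from $\phi_M$ and $\zeta-\mean\zeta_{H_0}$ by setting the nodal values outside
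$\square_{3M}$ to zero. Then $(\nabla\zeta^\circ,\nabla\phi_M)=0$. The integrands
$\nabla\zeta\cdot\nabla v$ and $\nabla\zeta^\circ\cdot\nabla\phi_M$ agree outside $H_0$. The
Poincar\'e constant of $H_0$ is $O(M)$, so
$|(\nabla\zeta,\nabla v)|\lesssim M^{k+4}\|\nabla\zeta\|_{0,H_0}$. Now \eqref{zeta} and Lemma
\ref{moment} give
\begin{equation}\label{far}
t\lesssim M^{k+4}\big(\|\nabla\zeta\|_{0,H_0}+\|\mathcal R\|_{0,\square_M}\big).
\end{equation}

\emph{Step 3: a local operator reproduces the far field.} Let
$\bm\delta=R_{\mathcal T}\bp_h-R_{\mathcal T'}\bp_h'$, and let $M$ be large compared with $L$. For
$T\subset H_M$, \eqref{locrec} gives
\begin{equation}\label{useR}
\|\nabla\zeta\|_{0,T}\le\|\bm\delta\|_{0,T}+(1+C_R)\inf_{\bm c}\|\nabla\zeta-\bm c\|_{0,D_T}.
\end{equation}
Let $\Delta_1,\Delta_2$ be the unit forward differences. Let $\square(T)\supset D_T$ be a lattice
square of fixed side length, at least $3$. If $\nabla\Delta_j\zeta=0$ on $\square(T)$ for $j=1,2$,
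then $\zeta$ agrees there with the sum of an affine function and a periodic one. The periodic part
is discrete harmonic, hence constant. By equivalence of norms in finite dimensions, the infimum in
\eqref{useR} is therefore at most $C\sum_j\|\nabla\Delta_j\zeta\|_{0,\square(T)}$.

We use the discrete Caccioppoli inequality \cite{NS}, \cite[Section 3]{DGS}. It states that
$\|\nabla v\|_{0,H}\lesssim d^{-1}\|v\|_{0,H^d}$ if $v\in\CW$ is discrete harmonic in the
$d$-neighborhood $H^d$ of $H$ and $d$ exceeds a fixed constant. Apply it to $v=\Delta_j\zeta$, whose
$L^2$ norm is bounded by that of $\nabla\zeta$ on a slightly larger set. For a large integer $M_0$
and $s+M_0\le M$, we get
\[
\|\nabla\zeta\|_{0,H_s}\le\|\bm\delta\|_{0,H_s}+CM_0^{-1}\|\nabla\zeta\|_{0,H_{s+M_0}},
\]
where $C$ depends only on $r$, $L$ and $C_R$. Fix $M_0\ge2C$. Iteration yields
\begin{equation}\label{iterate}
\|\nabla\zeta\|_{0,H_0}\le2\|\bm\delta\|_{0,H_M}+2^{1-M/M_0}\|\nabla\zeta\|_{0,H_M}.
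\end{equation}

\emph{Step 4: conclusion.} Insert \eqref{iterate} in \eqref{far} and sum the squares over the $N$
selected translates. This gives
\[
tN^{\frac12}\lesssim M^{k+4}\|\bm\delta\|_0+M^{k+5}\big(2^{-M/M_0}+t+n^{-\frac12}\big)tN^{\frac12}.
\]
Fix $M$ large. For $t\le t_0$ and large $n$, the last term can be absorbed. Undoing the dilation
multiplies the norms by $n^{-k-1}$, so
\[
\|\bp-R_{\mathcal T}\bp_h\|_{0,\Omega}+\|\bp-R_{\mathcal T'}\bp_h'\|_{0,\Omega}\gtrsim h^{r+2}\,tN^{\frac12}.
\]
If $\alpha\le\beta/2$, take $t=h^\alpha$ and $N=N_0$. Then all interior edges of $\mathcal T'$ belong
to $\CE_1$. Otherwise $\beta\le2$, and we take $t=t_0$ and $N=\min(N_0,\lceil h^{\beta-2}\rceil)$.
Then all but $O(N)$ pairs of adjacent triangles form exact parallelograms. In either case both grids
satisfy the $(\alpha,\beta)$-condition. For each $n$, choose the one with the larger error.
\end{proof}

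\subsection{The operator of Bank and Li}

For $r=1$, the function $R_h^{\rm BL}\bp_h$ is continuous and piecewise quadratic. Its value at an
interior vertex $z$ is $\bq_z(z)$, where $\bq_z\in\CP_2^2$ is the unweighted least squares fit to
the following data of $\bp_h$: the normal components at the two Gauss points of each edge in
$\omega_z$, and the means over each triangle in $\omega_z$. The fit is unique if $\omega_z$ has at
least four triangles \cite[Section 4]{BL}. The next result does not depend on the treatment of
boundary vertices.

\begin{theorem}\label{BLsharp}
Let $\Omega$ be an equilateral triangle with a horizontal side, divided into $n^2$ equilateral
triangles. Let $r=1$ and $\bp=\rot\operatorname{Im}X^3$. Then
$\|\bp-R_h^{\rm BL}\bp_h\|_{0,\Omega}\gtrsim h^{5/2}$ for small $h$.
\end{theorem}

\begin{proof}
Dilate so that edges have length one. The cubic
$\psi=\operatorname{Im}X^3=x_2(\sqrt3x_1-x_2)(\sqrt3x_1+x_2)$ equals, modulo $\CP_2$, a bubble
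$\eta=\pm\kappa_0\lambda_1\lambda_2\lambda_3$ on each triangle. Here $\kappa_0\ne0$, and the sign
depends on the orientation of the triangle. Thus $\bp-\Pi_h\bp=\rot\eta$ and
$\Pi_h\bp-\bp_h=\rot w$ with $w\in\CW_h^2$. For quadratic $v$ we have
$\Delta v=\frac23\sum_{e\subset T}\partial_t^2v|_e$. Interior edges cancel, so \eqref{ritz} gives
\begin{equation}\label{load}
(\nabla w,\nabla v)=\sum_T\Delta v\int_T\eta=\kappa_1\sum_{e\subset\partial\Omega}\partial_t^2v|_e,
\qquad v\in\CW_h^2,\quad\kappa_1\ne0.
\end{equation}
The fit reproduces $\bp$. Hence $(\bp-R_h^{\rm BL}\bp_h)(z)$ is the value at $z$ of the fit to
$\rot w$.

\emph{The boundary layer.} Up to a common factor, the entries of the element stiffness matrix are as
follows: $6$ for a vertex with itself, $1$ for two vertices, $24$ for a midpoint with itself, $-8$
for two midpoints, and $-4$ or $0$ for a vertex with an adjacent or opposite midpoint. Number the
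grid lines parallel to a side $S$ by $j=0,1,\dots$. Let $\tau=-11+2\sqrt{30}$, so that
$\tau^2+22\tau+1=0$ and $|\tau|<1$. Define $w_S$ to be $\tau^j$ at the vertices on line $j$,
$-\tau^j/2$ at the midpoints on line $j$, and $(\tau^j+\tau^{j+1})/8$ at the midpoints between lines
$j$ and $j+1$. Substitution shows that $w_S$ is discrete harmonic in the half plane. On line $0$ its
residual is $22+2\tau$ at the vertices and $-(22+2\tau)$ at the midpoints. The sum in \eqref{load}
has the coefficients $8$ and $-8$ there. So a nonzero multiple $\kappa_2w_S$ solves \eqref{load} in
the half plane.

Let $\tilde w=\kappa_2\sum_Sw_S$, summed over the three sides. The functional
$v\mapsto(\nabla(w-\tilde w),\nabla v)$ involves only boundary nodal values. Its coefficients decay
geometrically away from the corners. The discrete Sobolev inequality
$\|v-\mean v_\Omega\|_{0,\infty}\lesssim(\log n)^{1/2}\|\nabla v\|_0$ \cite{BS} therefore gives
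$\|\nabla(w-\tilde w)\|_0\lesssim(\log n)^{1/2}$.

\emph{The fit of the layer.} Let $S$ be the horizontal side, and put the origin at an interior
vertex on line $1$. After a rotation of the vector fields, we are fitting $\nabla w_S$ through its
tangential components and its means. The problem commutes with the twelve symmetries $g$ of the
hexagon. So the second component of the fit at the origin is unchanged if $w_S$ is replaced by
$w^*=\frac16\sum_gg_{22}\,w_S\circ g^{-1}$. The fit to $\nabla w^*$ has the form
\[
\bm v=\xi_1\bm e_2+\xi_2|x|^2\bm e_2+\xi_3x_2\,x,\qquad\bm e_2=(0,1)^\intercal.
\]
Let $\theta$ and $\varphi$ be the polar angles of a spoke and of the midpoint of an outer edge.
Divide $w^*$ by $(\tau^2-1)/\sqrt3\ne0$. Its values are then $0$ at the origin, $\sin\theta$ at the
outer vertices, $\frac18\sin\theta$ at the spoke midpoints, and $-\frac{\sqrt3}8\sin\varphi$ at the
outer midpoints.

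On an edge, two Gauss values determine a linear function, and the sum of their squares is
$2(\text{mean})^2+\frac16(\text{slope})^2$. The data of $\bm v-\nabla w^*$ are
\[
\begin{array}{lll}
\text{spoke (mean, slope):}&(\xi_1+\frac13\xi_2+\frac13\xi_3-1)\sin\theta,&(\xi_2+\xi_3-3)\sin\theta,\\[3pt]
\text{outer edge (mean, slope):}&(\xi_1+\frac56\xi_2+\frac1{12}\xi_3-1)\cos\varphi,&\frac{\sqrt3}2(\xi_3-10)\sin\varphi,\\[3pt]
\text{triangle (radial, angular):}&(\xi_1+\frac5{12}\xi_2+\frac38\xi_3+\frac16)\sin\varphi,&
(\xi_1+\frac5{12}\xi_2+\frac1{24}\xi_3-\frac12)\cos\varphi.
\end{array}
\]
Each squared sine or cosine sums to $3$ over the six directions. The normal equations are
\[
72\xi_1+38\xi_2+15\xi_3=52,\quad456\xi_1+306\xi_2+101\xi_3=428,\quad360\xi_1+202\xi_2+193\xi_3=732.
\]
Their solution is $(\xi_1,\xi_2,\xi_3)=(-249,413,1390)/358$. In particular $\xi_1\ne0$.

The fit of the layer thus has the same nonzero value at all interior vertices on line $1$. The other
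two layers decay geometrically along this line. Since $\bp-R_h^{\rm BL}\bp_h$ is piecewise
quadratic, its $L^2$ norm is at least $c\,n^{1/2}-C(\log n)^{1/2}$ for some $c>0$. Undoing the
dilation multiplies this by a constant times $n^{-3}$.
\end{proof}

On the same grids, Theorem \ref{main} gives $\|\bp-R_h\bp_h\|_{0,\Omega}=O(h^3)$.

\section{Concluding remarks}

For every $r\ge1$, the best gain that a stable local recovery into piecewise polynomials of degree
$r+1$ can guarantee on $(\alpha,\beta)$-grids is $\min(1,\alpha,\beta/2)$. Fitting hat function
moments attains it, also in the presence of straight interfaces between structured regions. The
argument needs $r\ge1$, and for $r=0$ we refer to \cite{Li,HMM}. Our patches have a fixed number of
layers, but we have not determined the smallest admissible $L$, and they may be larger than the
vertex patches of \cite{BL}. We have also not determined the asymptotic rate of $R_h^{\rm BL}$ itself
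for $r\ge2$.

\end{document}
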